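\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title[On the Probabilistic Content of the Baire Category Theorem]
{On the Probabilistic Content\\ of the Baire Category Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{{\mathbb{N}}}
\def\CC{{\mathcal C}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\dom{{\rm dom}}
\def\BCT{\text{\rm\sffamily BCT}}
\def\WWKL{\text{\rm\sffamily WWKL}}
\def\GEN{\text{\rm\sffamily GEN}}
\def\leqT{\leq_{\mathrm{T}}}
\def\leqW{\leq_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivSW{\equiv_{\mathrm{sW}}}
\newcommand{\dash}{\mbox{-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
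\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We determine when the Baire Category Theorem can be solved by a randomized algorithm
that has no access to the given dense open sets.
Almost every sequence computes a point that is weakly $1$--generic relative to an oracle
if and only if the oracle is neither diagonally non-computable nor almost everywhere dominating,
and a single algorithm serves all these oracles.
The main tool turns an infinitely often equal function and random bits into a generic point.
In set-theoretic terms, a half-Cohen real followed by a random real always yields a Cohen real.
For full $1$--genericity, which is the subject of the Theorem of Kurtz,
we prove that the same characterization holds for computably enumerable oracles and that it fails in general.
Finally, we characterize the attractive Turing degrees.
These results answer questions of Brattka, Hendtlass and Kreuzer,
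of Hirschfeldt, Jockusch and Schupp, and of Zhao.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

The Baire Category Theorem and the probabilistic method both show that an object exists
by showing that most objects would do. For Cantor space the former reads as follows.

\begin{theorem}[Baire Category Theorem]
Every sequence $(U_n)_n$ of dense open sets $U_n\In2^\IN$ has a non-empty intersection.
\end{theorem}

The two methods disagree on the meaning of ``most''. The intersection can have measure zero,
and then a random point is not a solution. A random point might still {\em compute} a solution,
and this paper determines when it does.

Brattka, Hendtlass and Kreuzer \cite{BHK18} denote by $\BCT_0$ the problem of finding a point in $\bigcap_nU_n$,
given enumerations of the sets $U_n$. In their problem $\BCT_2$ the complements of the $U_n$ are given by dense sequences instead.
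They compare both problems and the problem $1\dash\GEN$ of $1$--genericity with Weak Weak K\H{o}nig's Lemma $\WWKL$,
which represents probabilistic computation. We collect the results that concern us
(see Section~\ref{sec:preliminaries} for the notation).

\begin{fact}[{\cite[Theorems~4.3, 10.4, 10.7 and Corollary~10.6]{BHK18}}]
\label{fact:BHK}
For Cantor space and all $n\in\IN$ the following hold:
\begin{enumerate}
\item $\BCT_2\equivSW\BCT_0'$,
\item $1\dash\GEN\leqW(1-*)\dash\WWKL'$,
\item $\BCT_0\not\leqSW\WWKL^{(n)}$ and $\BCT_2\not\leqW\WWKL^{(n)}$.
\end{enumerate}
\end{fact}

Statement (2) is a uniform version of the Theorem of Kurtz \cite{Kur81}, by which almost every sequence computes a $1$--generic point.
Here the algorithm can read the open sets. In (3) it cannot: a strong reduction hides the input,
and a jump reveals it only in the limit. It is asked in \cite[Question~10.5]{BHK18} whether $\BCT_2$ is probabilistic at all.
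Behind these statements lies a more basic question. If the sets $U_n$ are computable from an oracle $p$,
when can coin tosses take the place of $p$? The answer involves two classical properties of oracles.

\begin{definition}[Tame oracles]
Let $p\in\IN^\IN$.
\begin{enumerate}
\item $p$ is {\em diagonally non-computable (DNC)} if it computes a total function $d$ with $d(e)\not=\varphi_e(e)$
      whenever $\varphi_e(e)$ is defined.
\item $p$ is {\em almost everywhere (a.e.)\ dominating} if it computes a function $D$ such that, for almost every $r\in2^\IN$,
      $D$ dominates all total functions computable from $r$.
\item $p$ is {\em tame} if it has neither of these properties.
\end{enumerate}
\end{definition}

Property (2) is due to Dobrinen and Simpson \cite{DS04}. We have stated its uniform variant, which is equivalent to the non-uniform one \cite{KMS12}.
Neither property implies the other: a low DNC oracle is not a.e.\ dominating, and for the other direction see \cite{CGM06}.
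Our main result says that these are the only two obstructions.

\begin{theorem}[Probabilistic Baire Category Theorem]
\label{thm:main}
For every oracle $p$ the following are equivalent:
\begin{enumerate}
\item Almost every $r\in2^\IN$ computes a point that is weakly $1$--generic in $p$.
\item For every $p$--computable instance of $\BCT_0$ there is a randomized algorithm that,
      without access to $p$, produces a solution with positive probability.
\item $p$ is tame.
\end{enumerate}
\end{theorem}

We briefly review what was known. Property (1) was considered by Hirschfeldt, Jockusch and Schupp \cite{HJS24},
who established it for all low c.e.\ sets and for some high c.e.\ set.
Zhao \cite{Zha26} extended this to all low$_2$ c.e.\ sets and some superhigh c.e.\ set,
and asked whether it holds for every c.e.\ set that is not a.e.\ dominating.
Property (1) implies that $p$ is {\em dispersive}, i.e., at maximal Hausdorff distance from almost every degree,
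and \cite[Question~9.2]{HJS24} asks whether the converse holds.
Hirschfeldt and Royer \cite{HR} proved that an oracle which is not DNC is dispersive if and only if it is not a.e.\ dominating.
We rely on \cite{Zha26} for the statement of this result and of the question.
Their proof works with infinitely often equal functions and does not produce generic points.
Theorem~\ref{thm:main} also has a deterministic ancestor: an oracle computes a meager set that contains all computable points
if and only if it is DNC or high \cite{Rup10,BBNN15}. This rests on results of Kjos-Hanssen, Merkle and Stephan \cite{KMS11}.

In Section~\ref{sec:obstructions} we prove the easy implication from (2) to (3) and deduce that $\BCT_2$ is not probabilistic.
In Section~\ref{sec:delays} we introduce a sequence of independent random delays,
which lets us guess the values of every function of tame degree infinitely often.
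Section~\ref{sec:guesses} contains the central step, which converts such guesses into generic points.
In Section~\ref{sec:hidden} we complete the proof of Theorem~\ref{thm:main}. We also show that for downward closed classes $\CC$ of oracles
\[\BCT_0^\CC\leqSW(1-*)\dash\WWKL'\iff\mbox{all $p\in\CC$ are tame},\]
where $\BCT_0^\CC$ is $\BCT_0$ restricted to names in $\CC$.
In Section~\ref{sec:genericity} we prove that almost every sequence computes a $1$--generic point relative to a c.e.\ set $A$
if and only if $A$ is not a.e.\ dominating. This answers Zhao's question in a stronger form.
We also construct a tame oracle for which the corresponding statement fails.
Finally, in Section~\ref{sec:attractive} we characterize the dispersive oracles and show that not all of them have property (1).

\section{Preliminaries}
\label{sec:preliminaries}

This section fixes our terminology. For background on computability and Kolmogorov complexity we refer to \cite{DH10}.

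\subsection*{Randomized Algorithms}

By $(\varphi_e)_e$ and $(\Phi_e)_e$ we denote standard numberings of the partial computable functions and of the Turing functionals.
The uniform measure on $2^\IN$ is $\mu$, and $\prefix$ is the prefix relation.
A function $D$ {\em dominates} $g$ if $D(n)\geq g(n)$ for almost all $n$.

A {\em randomized algorithm} is a Turing functional applied to a $\mu$--distributed $r\in2^\IN$.
We split $r$ into countably many independent sequences whenever fresh random bits are needed,
and we write $\Pr$ for probabilities. Events of probability zero in which a random choice does not terminate are ignored.
A Borel set $B$ is {\em negligible} if almost no $r$ computes a member of $B$.
Equivalently, no randomized algorithm produces a member of $B$ with positive probability.
If $B$ is not negligible, then almost every $r$ computes a member of $B$, by Kolmogorov's zero-one law.

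\subsection*{Genericity}

Let $(W_i)_i$ be a standard numbering of the c.e.\ subsets of $\IN^*\times\{0,1\}^*$,
and let $W_i[t]$ be the finite part of $W_i$ enumerated within $t$ steps. The sets
\[U_i^p:=\bigcup\{\tau2^\IN:(\exists\alpha\prefix p)\;(\alpha,\tau)\in W_i\}\]
are the subsets of $2^\IN$ that are c.e.\ open in $p$.
A point is {\em weakly $1$--generic in $p$} if it lies in all those $U_i^p$ that are dense.
It is {\em $1$--generic in $p$} if it lies in none of the boundaries $\partial U_i^p$, which is a stronger property.
The problem $1\dash\GEN$ maps $p$ to the set of points that are $1$--generic in $p$.
A function $h\in\IN^\IN$ is {\em infinitely often equal over $p$} if it agrees with every total $f\leqT p$ at infinitely many places.

\subsection*{Weihrauch Reducibility}

We have $f\leqSW g$ if there are computable maps $K,H$ such that $K$ sends names of instances of $f$ to names of instances of $g$,
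and $H$ sends every name of a solution of the latter instance to a name of a solution of the former.
For $f\leqW g$ the map $H$ may also read the original name.
The {\em jump} $f'$ receives a sequence that converges to a name of an instance of $f$, and $f^{(n)}$ is the $n$--th iterate.
The problem $\WWKL$ asks for a path through a binary tree $T$ with $\mu([T])>0$.
The problem $(1-*)\dash\WWKL$ receives trees $T_k$ with $\mu([T_k])>1-2^{-k}$ for all $k\in\IN$,
and it asks for some $k$ together with a path through $T_k$.
A problem is {\em probabilistic} if some randomized algorithm, given any name of any instance,
produces a name of a solution with positive probability \cite{BGH15}.

\section{Two Obstructions}
\label{sec:obstructions}

In this section we show that an oracle which is not tame computes a negligible instance of $\BCT_0$.
The arguments are of a familiar kind. We begin with a standard property of DNC oracles (cf.\ \cite{KMS11}).

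\begin{lemma}[Avoidance]
\label{lem:avoidance}
Let $p$ be DNC. Given $N\geq1$ and an index of a c.e.\ set $W\In\IN$ with $|W|\leq N$,
one can compute a number outside of $W$ with the help of $p$.
\end{lemma}
\begin{proof}
We identify $\IN$ with $\IN^N$ and count from zero. For $i<N$ we compute an index $e_i$ such that $\varphi_{e_i}(e_i)$ is the $i$--th component of
the $i$--th element enumerated into $W$, if this element exists.
If $d\leqT p$ witnesses that $p$ is DNC, then $(d(e_0),...,d(e_{N-1}))\notin W$.
\end{proof}

\begin{proposition}[Negligible instances]
\label{prop:negligible}
If $p$ is not tame, then $p$ computes an instance $(U_n)_n$ of $\BCT_0$ such that $\bigcap_nU_n$ is negligible.
\end{proposition}
\begin{proof}
We first find $f\leqT p$ such that, for almost every $r$, each total function computable from $r$ agrees with $f$ only finitely often.
If $D$ witnesses that $p$ is a.e.\ dominating, then $f:=D+1$ will do. Let $p$ be DNC. The sets
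\[V_n:=\{v\in\IN:(\exists e\leq n)\;\mu\{r:\Phi_e^r(n)=v\}>2^{-n}\}\]
are uniformly c.e., and $|V_n|\leq(n+1)2^n$. Lemma~\ref{lem:avoidance} yields $f\leqT p$ with $f(n)\notin V_n$ for all $n$.
Then $\mu\{r:\Phi_e^r(n)=f(n)\}\leq2^{-n}$ for $n\geq e$, and the Borel--Cantelli Lemma shows that $f$ is as required.

Let $U_n$ consist of all points with a prefix $1^{a_0}01^{a_1}0...1^{a_m}0$ such that $m\geq n$ and $a_m=f(m)$.
These sets are dense and uniformly c.e.\ open in $p$.
Each point of $\bigcap_nU_n$ computes a total function $m\mapsto a_m$ that agrees with $f$ infinitely often.
\end{proof}

This already settles the question from \cite{BHK18}. The answer can also be deduced from Kurtz's result that the halting problem is a.e.\ dominating \cite{Kur81}.

\begin{corollary}
\label{cor:BCT2}
$\BCT_2$ has a computable instance whose set of solutions is negligible. In particular, $\BCT_2$ is not probabilistic.
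\end{corollary}
\begin{proof}
The halting problem is DNC. Hence Proposition~\ref{prop:negligible} and the Limit Lemma give such an instance of $\BCT_0'$.
Now we apply Fact~\ref{fact:BHK}(1).
\end{proof}

\section{Random Delays}
\label{sec:delays}

A randomized algorithm can afford to wait for events that might never happen, as long as the total risk stays small.
This is the idea of the fireworks technique \cite{Kur81,RS14}.
In this section we develop a version in which the waiting times are independent and which competes with all other randomized algorithms at once.

For $e\in\IN$ and $x\in2^\IN$ we put $t_e^x(0):=0$ and
\[t_e^x(n+1):=t_e^x(n)+1+\Phi_e^x(n)+(\mbox{running time of }\Phi_e^x(n)),\]
as long as these computations halt. The set $T_e^x$ of all values of $t_e^x$ is decidable relative to $x$, uniformly in $e$.
It is infinite if and only if $\Phi_e^x$ is total.

\begin{definition}[Delays]
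Let $k\geq1$. For each $s\in\IN$ we carry out the following experiment with fresh random bits.
With probability $2^{-k}$ we perform a {\em test}, which consists of choosing $e\in\IN$ with probability $2^{-e-1}$ and $x\in2^\IN$ uniformly.
If a test is performed and $s\in T_e^x$, then the {\em delay} $w_s$ is the least element of $T_e^x$ above $s$,
or $\infty$ if there is none. In all other cases $w_s:=0$.
\end{definition}

The delays are independent. A randomized algorithm can compute $w_s$ if it is finite, and it gets stuck otherwise.

\begin{lemma}[Delays]
\label{lem:delays}
\begin{enumerate}
\item With probability at least $1-2^{-k}$ all delays are finite.
\item If $p$ is not a.e.\ dominating and $F\leqT p$ is total, then
      \[\sum_{s=0}^\infty\Pr(F(s)<w_s<\infty)=\infty.\]
      In particular, almost surely $F(s)<w_s<\infty$ holds for infinitely many $s$.
\end{enumerate}
\end{lemma}
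\begin{proof}
(1) For fixed $e$ the sets $\{x:s=\max T_e^x\}$ with $s\in\IN$ are pairwise disjoint. Hence
\[\sum_s\Pr(w_s=\infty)=\sum_e2^{-k-e-1}\sum_s\mu\{x:s=\max T_e^x\}\leq2^{-k}.\]

(2) Suppose that the series converges. It still converges if we enlarge $F$, so we can assume that $F$ is strictly increasing.
Let $B_{e,s}$ be the set of all $x$ such that, for some $n$, $t_e^x(n)=s$ and $t_e^x(n+1)$ is defined and larger than $F(s)$.
Then
\[\Pr(F(s)<w_s<\infty)=\sum_e2^{-k-e-1}\mu(B_{e,s}),\]
and so $\sum_s\mu(B_{e,s})<\infty$ for every $e$.
By the Borel--Cantelli Lemma, for almost every $x$ and every $e$ with total $\Phi_e^x$
there is an $n_0$ such that $t_e^x(n+1)\leq F(t_e^x(n))$ for all $n\geq n_0$.
Writing $F^j$ for the $j$--th iterate of $F$, we obtain for $n\geq\max(n_0,t_e^x(n_0))$
\[\Phi_e^x(n)\leq t_e^x(n+1)\leq F^{n+1-n_0}(t_e^x(n_0))\leq F^{n+1}(n).\]
Thus $n\mapsto F^{n+1}(n)$ witnesses that $p$ is a.e.\ dominating, which is a contradiction.
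The last claim follows from the second Borel--Cantelli Lemma.
\end{proof}

We now use the delays as time bounds for the diagonal function.

\begin{proposition}[Guessing]
\label{prop:guessing}
If all delays are finite, let
\[h(e):=\left\{\begin{array}{ll}
\varphi_e(e) & \mbox{if $\varphi_e(e)$ halts within $\max_{s\leq e}w_s$ steps}\\
0 & \mbox{otherwise}
\end{array}\right..\]
For every tame $p$, almost surely either some delay is infinite or $h$ is infinitely often equal over $p$.
\end{proposition}
\begin{proof}
There are only countably many total $f\leqT p$, so we can fix one.
We have $f(e)=\varphi_e(e)$ for infinitely many $e$, since otherwise a finite modification of $f$ would witness that $p$ is DNC.
Let $F(s)$ be the least $t$ such that, for some $e$ with $s\leq e\leq t$, the computation $\varphi_e(e)$ halts within $t$ steps with value $f(e)$.
Then $F$ is total and $F\leqT p$. If all delays are finite and $w_s>F(s)$, then $h(e)=f(e)$ for such an $e\geq s$.
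By Lemma~\ref{lem:delays} the inequality $w_s>F(s)$ almost surely holds infinitely often.
\end{proof}

\section{From Guesses to Generic Points}
\label{sec:guesses}

The link between infinitely often equal functions and category goes back to Bartoszy\'nski \cite{Bar87}.
One lets the function guess finite patterns that force a point into a dense open set.
The difficulty is that wrong guesses can occupy the positions that the correct guesses need.
The classical arguments resolve this by applying an infinitely often equal function twice, the second time over a model that contains the first.
In this section we show that a random choice can resolve the conflicts instead.

A {\em block} is a pair $(a,\sigma)$ of a number $a$ and a non-empty binary word $\sigma$. Its {\em interval} is $[a,a+|\sigma|)$.
A point $x$ {\em matches} the block if $x(a+j)=\sigma(j)$ for all $j<|\sigma|$.
The block {\em forces} a set $U$ if every point that matches it lies in $U$.
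An {\em $n$--chain} is a sequence of $2^n$ blocks whose intervals are pairwise disjoint subsets of $[n,\infty)$.
We fix a computable double sequence $(C_{n,v})_{n,v}$ such that $(C_{n,v})_v$ lists all $n$--chains.

\begin{lemma}
\label{lem:intervals}
Consider two families of $M$ and of $N$ non-empty finite intervals, each family being pairwise disjoint.
Then there are at most $M+N$ pairs $(I,J)$ with $I$ in the first family, $J$ in the second one, and $I\cap J\not=\emptyset$.
\end{lemma}
\begin{proof}
For such a pair the number $\min(\max I,\max J)$ lies in $I\cap J$, and hence it determines the pair.
It is the maximum of one of the $M+N$ intervals.
\end{proof}

\begin{theorem}[Conversion]
\label{thm:conversion}
There is a total computable map $\Lambda:\IN^\IN\times2^\IN\to2^\IN$ with the following property.
If $h$ is infinitely often equal over $p$, then $\Lambda(h,r)$ is weakly $1$--generic in $p$ for almost every $r$.
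\end{theorem}
\begin{proof}
For each $n$ we use $n$ fresh bits of $r$ to select one block $b_n$ of the chain $C_{n,h(n)}$ uniformly at random.
Let $I_n$ be its interval. If $j$ lies in some $I_n$, then $\Lambda(h,r)(j)$ is the bit that $b_n$ prescribes at $j$, for the least such $n$.
Otherwise $\Lambda(h,r)(j):=0$. Since $j\in I_n$ implies $n\leq j$, the map $\Lambda$ is total and computable.
If $I_n$ is disjoint from $I_0,...,I_{n-1}$, then $\Lambda(h,r)$ matches $b_n$.

Let $U$ be dense and c.e.\ open in $p$. Given $a$, the oracle $p$ can find a block $(a,\sigma)$ that forces $U$:
we go through the words $\tau\in\{0,1\}^a$ one by one and extend $\sigma$ each time until $\tau\sigma2^\IN\In U$.
By placing $2^n$ such blocks behind each other, starting at position $n$,
we obtain $f\leqT p$ such that all blocks of $C_{n,f(n)}$ force $U$.

Fix $m_0\in\IN$. Let $n>m_0$ satisfy $h(n)=f(n)$ and be larger than all numbers in the intervals of the chains $C_{m,h(m)}$ with $m\leq m_0$.
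There are infinitely many such $n$. The interval $I_n$ is certainly disjoint from $I_0,...,I_{m_0}$.
For $m_0<m<n$ the blocks $b_m$ and $b_n$ are selected independently, and Lemma~\ref{lem:intervals} yields
\[\Pr(I_m\cap I_n\not=\emptyset)\leq\frac{2^m+2^n}{2^m\cdot2^n}=2^{-n}+2^{-m}.\]
Since $b_n$ forces $U$, we obtain
\[\mu\{r:\Lambda(h,r)\notin U\}\leq\sum_{m_0<m<n}(2^{-n}+2^{-m})\leq n2^{-n}+2^{-m_0}.\]
The left-hand side depends neither on $n$ nor on $m_0$, so it is zero.
The claim follows since only countably many sets are c.e.\ open in $p$.
\end{proof}

The proof is not specific to computability. A real is called {\em half-Cohen} over a model $V$ of set theory
if it agrees infinitely often with every function in $\IN^\IN\cap V$.

\begin{corollary}[Half-Cohen reals]
\label{cor:half-Cohen}
Let $V\In W$ be transitive models of {\rm ZFC}. If $h\in W$ is half-Cohen over $V$ and $r$ is random over $W$,
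then $\Lambda(h,r)$ is a Cohen real over $V$.
\end{corollary}
\begin{proof}
If a dense open set $U$ is coded by $p\in V$, then $h$ is infinitely often equal over $p$.
Hence $\{x:\Lambda(h,x)\notin U\}$ is a closed null set coded in $W$, and $r$ avoids it.
\end{proof}

The random real cannot be omitted here. Zapletal \cite{Zap14}, answering a question of Fremlin,
constructed a forcing extension that contains a half-Cohen real but no Cohen real.

\section{The Baire Category Theorem with Hidden Input}
\label{sec:hidden}

We now combine the two previous sections. The resulting algorithm does not depend on the oracle.

\begin{theorem}[Universal algorithm]
\label{thm:universal}
There are randomized algorithms $\Gamma_k$, uniformly in $k\geq1$, with the following properties:
\begin{enumerate}
\item $\Gamma_k$ produces a point of $2^\IN$ with probability at least $1-2^{-k}$.
\item For every tame $p$, the probability that $\Gamma_k$ produces a point which is not weakly $1$--generic in $p$ is zero.
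\end{enumerate}
\end{theorem}
\begin{proof}
We split $r$ into two independent sequences $r_0,r_1$. From $r_0$ we compute the delays and the function $h$ of Proposition~\ref{prop:guessing}.
We output $\Lambda(h,r_1)$, where the $j$--th bit is written only after $w_0,...,w_j$ have been computed.
Then (1) is Lemma~\ref{lem:delays}(1), and (2) follows from Proposition~\ref{prop:guessing}, Theorem~\ref{thm:conversion} and Fubini's Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A point that is weakly $1$--generic in $p$ solves all $p$--computable instances of $\BCT_0$, so (1) implies (2).
By Proposition~\ref{prop:negligible}, (2) implies (3). By Theorem~\ref{thm:universal} and the zero-one law, (3) implies (1).
\end{proof}

Property (2) is invariant under strong Weihrauch equivalence. Hence, by \cite[Corollary~6.7]{BHK18},
it makes no difference if Cantor space is replaced in (2) by any other computable perfect Polish space.

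We can also locate exactly where the first non-reduction in Fact~\ref{fact:BHK}(3) comes from.
For $\CC\In\IN^\IN$ let $\BCT_0^\CC$ be the problem that maps each $p\in\CC$ which is a name of an instance of $\BCT_0$
to the set of solutions of this instance.

\begin{theorem}[Strong reductions]
\label{thm:strong}
Let $\CC\In\IN^\IN$ be closed downwards under Turing reducibility. Then the following are equivalent:
\begin{enumerate}
\item $\BCT_0^\CC\leqSW(1-*)\dash\WWKL'$.
\item $\BCT_0^\CC\leqSW\WWKL^{(n)}$ for some $n\in\IN$.
\item Every $p\in\CC$ is tame.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2) and let $p\in\CC$. Every $p$--computable instance of $\BCT_0$ has a name in $\CC$.
The reduction assigns a tree of positive measure to this name, and its computable output map sends every path of the tree to a solution.
So $p$ is tame by Theorem~\ref{thm:main}.

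Assume (3). Let $p\in\CC$ be a name of $(U_n)_n$ and let $k\in\IN$.
Let $V_n$ be the set of all $r$ on which $\Gamma_{k+1}$ writes a word $\tau$ with $|\tau|\geq n$ and $\tau2^\IN\In U_n$.
These sets are c.e.\ open in $p$, uniformly in $n,k$ and $p$. By Theorem~\ref{thm:universal} we have $\mu(\bigcap_nV_n)\geq1-2^{-k-1}$.
The Turing jump of $p$ uniformly finds clopen sets $Q_n\In V_n$ with $\mu(V_n\setminus Q_n)<2^{-k-n-2}$,
and hence a tree $T_k$ with $[T_k]=\bigcap_nQ_n$ and $\mu([T_k])>1-2^{-k}$.
By the Limit Lemma we can thus compute from $p$ a sequence that converges to a name of $(T_k)_k$.
For every $k$ and every $r\in[T_k]$ the point $\Gamma_{k+1}(r)$ lies in $\bigcap_nU_n$, and its computation does not use $p$.
\end{proof}

\section{1--Genericity}
\label{sec:genericity}

In this section we ask whether Theorem~\ref{thm:main} extends from weak $1$--genericity to $1$--genericity.
For c.e.\ oracles it does. The case $A=\emptyset$ of the following result is the Theorem of Kurtz.

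\begin{theorem}[Theorem of Kurtz over c.e.\ oracles]
\label{thm:ce}
For every c.e.\ set $A$ the following are equivalent:
\begin{enumerate}
\item Almost every $r$ computes a point that is $1$--generic in $A$.
\item Almost every $r$ computes a point that is weakly $1$--generic in $A$.
\item $A$ is not a.e.\ dominating.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{thm:main}. Assume (3).
Let $(A_t)_t$ be a computable enumeration of $A$, where sets are identified with their characteristic functions.

{\bf Algorithm.}
We build words $\sigma_0\prefix\sigma_1\prefix...$, starting with the empty word.
In step $s$ we compute the delay $w:=w_s$ (with $k=1$), and we independently choose $i_s=i$ with probability $2^{-i-1}$.
Among all $(\alpha,\tau)\in W_i[w]$ such that $\alpha\prefix A_w$ and $\tau$ is comparable with $\sigma_s$, we pick one with minimal $|\alpha|$.
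We let $\sigma_{s+1}$ be the longer of the words $\sigma_s$ and $\tau$, followed by $0$. If there is no such pair, then $\sigma_{s+1}:=\sigma_s0$.
With probability at least $\frac12$ all steps terminate and we obtain a point $x=\sup_s\sigma_s$.

{\bf Verification.}
Fix $i$ and put $U:=U_i^A$. It suffices to show that the event $E$ that $x$ is defined and lies in $\partial U$ has probability zero.
Suppose that $\delta:=\Pr(E)>0$.

Let $D_s$ be the event that $\sigma_s$ is defined and $\sigma_s2^\IN\cap U\not=\emptyset$.
These events decrease and they all contain $E$. Let $\gamma:=\lim_s\Pr(D_s)$ and fix a rational $\rho$ with $\gamma-\delta/4<\rho<\gamma$.
Let $D_{s,t}$ be the event that $\sigma_s$ is computed within $t$ time steps and is comparable with some $\tau$
such that $(\alpha,\tau)\in W_i[t]$ for some $\alpha\prefix A$ with $|\alpha|\leq t$.
Then $D_s$ is the increasing union of the $D_{s,t}$, and $A$ computes the rational numbers $\Pr(D_{s,t})$.
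Hence the functions
\[t(s):=\min\{t:\Pr(D_{s,t})>\rho\},\qquad F(s):=\min\{u\geq t(s):A_u|_{t(s)}=A|_{t(s)}\}\]
are total and computable from $A$.

Let $E_s$ be the event that $D_{s,t(s)}$ occurs and $\sigma_s2^\IN\not\In U$.
For all sufficiently large $s$ we have $\Pr(D_s)<\gamma+\delta/4$ and hence $\Pr(D_s\setminus D_{s,t(s)})<\delta/2$.
Since $E\cap D_{s,t(s)}\In E_s$, this gives $\Pr(E_s)>\delta/2$ for these $s$.

Let $G_s$ be the event that $E_s$ occurs, $i_s=i$ and $F(s)<w_s<\infty$.
On $G_s$ the algorithm picks a pair $(\alpha,\tau)$ with $|\alpha|\leq t(s)$.
As $A_{w_s}$ agrees with $A$ below $t(s)$, we get $\alpha\prefix A$ and hence $\sigma_{s+1}2^\IN\In U$.
So on $G_s$ the number $s+1$ is the least $j$ with $\sigma_j2^\IN\In U$, and the events $G_s$ are pairwise disjoint.
The event $E_s$ depends only on the random bits of the steps before $s$. Therefore, for all sufficiently large $s$,
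\[\Pr(G_s)\geq\frac{\delta}{2}\cdot2^{-i-1}\cdot\Pr(F(s)<w_s<\infty).\]
Now Lemma~\ref{lem:delays} yields $\sum_s\Pr(G_s)=\infty$, which is impossible for disjoint events.
\end{proof}

For arbitrary oracles the two notions of genericity behave differently.
To prove this we use the output distribution of a universal randomized algorithm.
Let $\Theta(1^e0r):=\Phi_e^r$, where the output stops as soon as a value other than $0$ or $1$ appears, and let
\[\nu(B):=\mu\{r:\Theta(r)\mbox{ is total and }\Theta(r)\in B\}.\]
Then $\nu$ is a Borel measure with $\nu(2^\IN)\leq1$, and $B$ is negligible if and only if $\nu(B)=0$.
This measure can be computed up to any fixed error.

\begin{lemma}
\label{lem:approximation}
For every $\eta>0$ there is a computable rational-valued function $\tilde\nu$ such that $|\tilde\nu(Q)-\nu(Q)|<\eta$ for all clopen $Q\In2^\IN$.
\end{lemma}
\begin{proof}
Let $R_l$ be the c.e.\ open set of all $r$ on which $\Theta$ writes at least $l$ bits. Then $\mu(R_l)$ decreases to $m:=\nu(2^\IN)$.
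Fix $l_0$ with $\mu(R_{l_0})<m+\eta/2$ and a rational $\rho$ with $m-\eta/2<\rho<m$.
Given $Q$, we choose $l\geq l_0$ such that membership in $Q$ depends only on the first $l$ bits,
and we search for a clopen $R\In R_l$ with $\mu(R)>\rho$.
Let $S$ be the set of all $r\in R_l$ such that the first $l$ bits of $\Theta(r)$ determine a subset of $Q$,
and put $\tilde\nu(Q):=\mu(S\cap R)$. Both $\tilde\nu(Q)$ and $\nu(Q)$ lie in the interval $(\mu(S)-\eta,\mu(S)]$.
\end{proof}

\begin{theorem}[Separation]
\label{thm:separation}
There is a tame oracle $p$ such that the set of points that are $1$--generic in $p$ is negligible.
\end{theorem}
\begin{proof}
The oracle $p$ will enumerate open sets $U_k$ of small $\nu$--measure with large boundary.
Alongside we build open sets $O_k$ that $U_k$ has to avoid. These are not recorded in $p$.

{\bf Conditions.}
For a finite sequence $\alpha$ of pairs $(k,\tau)\in\IN\times\{0,1\}^*$, let $U_k[\alpha]$ be the union of all $\tau2^\IN$ such that $(k,\tau)$ occurs in $\alpha$.
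A {\em state} is a pair $(\alpha,O)$, where $O=(O_k)_k$ is a sequence of clopen sets, almost all of them empty,
with $O_k\cap U_k[\alpha]=\emptyset$ for all $k$.
It is {\em extended} by a state $(\alpha',O')$ if $\alpha\prefix\alpha'$ and $O_k\In O_k'$ for all $k$.
A {\em condition} is a triple $(\alpha,O,\varepsilon)$, where $(\alpha,O)$ is a state and $\varepsilon$ assigns positive rationals $\varepsilon_k$
to finitely many $k$ such that
\[\nu(U_k[\alpha]\cup O_k)<\varepsilon_k\mbox{ for all }k\in\dom(\varepsilon).\]
It is extended by a condition $(\alpha',O',\varepsilon')$ if $(\alpha',O')$ extends $(\alpha,O)$
and $\varepsilon_k'$ is defined and at most $\varepsilon_k$ for all $k\in\dom(\varepsilon)$.
We choose a sequence of conditions, each extending the previous one, that meets the countably many requirements below.
We let $p$ be the union of the first components, coded as a point of $\IN^\IN$. It is infinite, since we can always append a pair with a fresh $k$.

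{\bf Large boundaries.}
Every condition can be extended so as to satisfy any one of the following requirements.
\begin{enumerate}
\item For given $m$: there is some $k\in\dom(\varepsilon)$ with $\varepsilon_k\leq2^{-m}$.
\item For given $k$ and $\sigma\in\{0,1\}^*$: $\sigma2^\IN\In O_k$ or $\sigma2^\IN\cap U_k[\alpha]\not=\emptyset$.
\end{enumerate}
For (1) we take a fresh $k$. For (2), if $\sigma2^\IN\setminus O_k$ is non-empty,
then it contains cylinders $\tau2^\IN$ of arbitrarily small $\nu$--measure, and we append a suitable $(k,\tau)$ to $\alpha$.

Let $U_k^\infty$ and $O_k^\infty$ be the unions of the sets $U_k[\alpha]$ and $O_k$ along our sequence. Then $U_k^\infty$ is c.e.\ open in $p$.
By (2) every point outside of $U_k^\infty\cup O_k^\infty$ lies in $\partial U_k^\infty$.
So all points that are $1$--generic in $p$ lie in $U_k^\infty\cup O_k^\infty$ for every $k$.
By (1) they form a set of $\nu$--measure zero.

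{\bf Traces.}
For each functional $\Phi$ we ensure the following: if $\Phi^p$ is total,
then there is a computable sequence of finite sets $Z_n$ with $|Z_n|\leq n^2$ such that $\Phi^p(n)\in Z_n$ for infinitely many $n$.

Let $c=(\alpha,O,\varepsilon)$ be the current condition. Suppose first that there are $n$ and an extension $c'$ of $c$ such that
$\Phi(n)$ does not halt on the first component of any extension of $c'$. Then we pass to $c'$, and $\Phi^p$ is partial.

Suppose otherwise. We choose a rational $\eta>0$ so small that $c^*:=(\alpha,O,\varepsilon-2\eta)$ is a condition, and we pass to $c^*$.
Let $\tilde\nu$ be as in Lemma~\ref{lem:approximation}. We call a state $(\alpha',O')$ that extends $(\alpha,O)$ {\em admissible} if
\[\tilde\nu(U_k[\alpha']\cup O_k')<\varepsilon_k-\eta\mbox{ for all }k\in\dom(\varepsilon).\]
This property is decidable. The state of every extension of $c^*$ is admissible,
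and for every admissible $(\alpha',O')$ the triple $(\alpha',O',\varepsilon)$ is a condition that extends $c$.

We claim that for every admissible $(\alpha',O')$ and every $n$ there are extensions $\alpha_1,...,\alpha_n$ of $\alpha'$ such that
\begin{enumerate}
\item[(a)] $\Phi^{\alpha_j}(n)$ halts and $(\alpha_j,O')$ is a state, for $j=1,...,n$,
\item[(b)] for each $k$ the sets $N_{j,k}:=U_k[\alpha_j]\setminus U_k[\alpha']$, $j=1,...,n$, are pairwise disjoint.
\end{enumerate}
We put $O^0:=O'$. Assume that $(\alpha',O^{j-1},\varepsilon)$ is a condition that extends $c$.
By the case assumption it has an extension $(\alpha_j,\tilde O,\tilde\varepsilon)$ such that $\Phi^{\alpha_j}(n)$ halts.
We put $O_k^j:=O_k^{j-1}\cup N_{j,k}$. This set is disjoint from $U_k[\alpha']$, and
\[U_k[\alpha']\cup O_k^j\In U_k[\alpha_j]\cup\tilde O_k.\]
Hence $(\alpha',O^j,\varepsilon)$ is again a condition that extends $c$.
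Moreover, $U_k[\alpha_j]$ is disjoint from $O_k^{j-1}$, which contains $O_k'$ and all $N_{i,k}$ with $i<j$. This proves the claim.

We fix a computable enumeration of the admissible states. For each of the first $n$ of them we search for $\alpha_1,...,\alpha_n$ with (a) and (b),
and we let $Z_n$ consist of all the values $\Phi^{\alpha_j}(n)$ found in this way. Then $(Z_n)_n$ is computable and $|Z_n|\leq n^2$.

Let $(\alpha',O',\varepsilon')$ be any extension of $c^*$ and let $n$ be large.
Then $(\alpha',O')$ is among the first $n$ admissible states. By (b), one of the $\alpha_j$ found for it satisfies
\[\sum_{k\in\dom(\varepsilon')}\nu(N_{j,k})\leq\frac{|\dom(\varepsilon')|}{n}.\]
For large $n$ this makes $(\alpha_j,O',\varepsilon')$ a condition, and $\Phi^{\alpha_j}(n)\in Z_n$.
Thus for every $N$ the requirement that $\Phi^p(n)\in Z_n$ for some $n\geq N$ can be met by extending any extension of $c^*$.
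We add these requirements to our list.

{\bf Tameness.}
If $D\leqT p$ dominated all computable functions, then $D+1$ would eventually avoid every computable sequence $(Z_n)_n$ of finite sets.
So $p$ is not a.e.\ dominating. If $p$ were DNC, then by Lemma~\ref{lem:avoidance} it would compute a function $f$ such that $f(n)$
differs from the first $n^2$ numbers enumerated by each of the first $n$ programs on input $n$.
This $f$ would eventually avoid every computable $(Z_n)_n$ with $|Z_n|\leq n^2$. So $p$ is not DNC.
\end{proof}

We have not found a characterization for $1$--genericity that covers all oracles.

\begin{question}
For which oracles $p$ does almost every $r$ compute a point that is $1$--generic in $p$?
\end{question}

\section{Attractive and Dispersive Degrees}
\label{sec:attractive}

In this section we apply the random delays to the distance between Turing degrees that was studied in \cite{HJS24}.
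For $x,y\in2^\IN$ let
\[\delta(x,y):=\limsup_{N\to\infty}\frac{|\{j<N:x(j)\not=y(j)\}|}{N}.\]
The {\em Hausdorff distance} of two oracles is
\[H(p,q):=\max\Big(\sup_{x\leqT p}\;\inf_{y\leqT q}\delta(x,y),\;\sup_{y\leqT q}\;\inf_{x\leqT p}\delta(x,y)\Big).\]
An oracle $p$ is {\em attractive} if $H(p,r)=\frac12$ for almost every $r$, and {\em dispersive} if $H(p,r)=1$ for almost every $r$.
The first part of the following fact rests on Monin's solution of the Gamma question \cite{Mon18}.

\begin{fact}[\cite{HJS24}]
\label{fact:HJS}
Every oracle is either attractive or dispersive. Every a.e.\ dominating oracle is attractive.
\end{fact}

Let $K(\sigma|n)$ denote conditional prefix-free complexity. We call a sequence $(\sigma_n)_n$ of binary words {\em unpredictable} if
there is a $c\in\IN$ with $|\sigma_n|\leq c^{n+1}$ for all $n$, and
\[\sum_{n=0}^\infty2^{-K(\sigma_n|n)}<\infty.\]
The use of error-correcting codes in the next proof is inspired by \cite{Mon18}.

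\begin{theorem}[Attractive oracles]
\label{thm:attractive}
An oracle is attractive if and only if it is a.e.\ dominating or computes an unpredictable sequence.
\end{theorem}
\begin{proof}
Assume that $p$ has neither property. Let $I_n:=[4^n,4^{n+1})$.
Let $m_t(\sigma|n)$ be the probability that the universal prefix-free machine, with condition $n$ and a random program,
outputs $\sigma$ within $t$ steps. This is a computable rational number, and $\sup_tm_t(\sigma|n)\geq2^{-K(\sigma|n)}$.

We compute the delays and put $g(n):=\max_{s\leq n}w_s$. If all delays are finite, we define $y\in2^\IN$ as follows.
For each $n$ we run the machine with condition $n$ on fresh random bits for $g(n)$ steps.
If it outputs a word of length $|I_n|$, then we copy this word to $y|_{I_n}$. All remaining bits of $y$ are $0$.

Let $x\leqT p$ and let $\sigma_n$ be the bitwise complement of $x|_{I_n}$.
Since $(\sigma_n)_n$ is not unpredictable, the function
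\[F(s):=\min\Big\{t:\sum_{n=s}^tm_t(\sigma_n|n)\geq1\Big\}\]
is total, and $F\leqT p$. If $w_s>F(s)$, then $\sum_{n\geq s}m_{g(n)}(\sigma_n|n)\geq1$.
By Lemma~\ref{lem:delays} this almost surely happens for infinitely many $s$, so that $\sum_nm_{g(n)}(\sigma_n|n)=\infty$.
Given the delays, the events $y|_{I_n}=\sigma_n$ are independent and have probability at least $m_{g(n)}(\sigma_n|n)$.
Hence almost surely infinitely many of them occur, and then $\delta(x,y)\geq\frac34$.
There are only countably many $x\leqT p$. Thus $H(p,r)\geq\frac34$ with positive probability, and $p$ is not attractive.

For the converse, by Fact~\ref{fact:HJS} it suffices to show that $p$ is not dispersive if it computes an unpredictable sequence $(\sigma_n)_n$,
say with constant $c\geq1$. Let $R:=\max(c,13)$, let now $I_n:=[R^{n+1},R^{n+2})$, and let $L_n:=|I_n|\geq12c^{n+1}$.
A greedy search yields at least
\[2^{L_n}\Big/\sum_{j\leq L_n/4}\binom{L_n}{j}\geq2^{L_n/6}\geq2^{2c^{n+1}}\]
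words of length $L_n$ with pairwise Hamming distance greater than $L_n/4$ (the Gilbert--Varshamov bound).
So we can computably assign distinct code words to all words of length at most $c^{n+1}$.
Let $x\leqT p$ be such that $x|_{I_n}$ is the code word of $\sigma_n$, for all $n$.

Any word within distance $L_n/8$ of $x|_{I_n}$ can be decoded to $\sigma_n$, given $n$.
By the Coding Theorem, for each $e$ the probability that $\Phi_e^r|_{I_n}$ is such a word is therefore at most
$c_e2^{-K(\sigma_n|n)}$, with a constant $c_e$.
By the Borel--Cantelli Lemma, for almost every $r$ each $y\leqT r$ differs from $x$ at more than $L_n/8$ places of $I_n$, for almost all $n$.
At these places $y$ agrees with the complement $\bar x$ of $x$.
For $R^{n+2}\leq N<R^{n+3}$ they make up a fraction of at least $\epsilon:=(R-1)/(8R^2)$ of the numbers below $N$.
Hence $\delta(\bar x,y)\leq1-\epsilon$ for all $y\leqT r$.
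Moreover, for almost every $r$ we have $\delta(z,r)=\frac12$ for all $z\leqT p$, by the law of large numbers.
Altogether $H(p,r)<1$ for almost every $r$.
\end{proof}

An unpredictable sequence computes a computably bounded DNC function. Indeed, $K(\sigma_n|n)$ tends to infinity,
so the number of $\sigma_n$ in the length-lexicographic order differs from $\varphi_n(n)$ for almost all $n$.
Hence Theorem~\ref{thm:attractive} contains the result of Hirschfeldt and Royer mentioned in the introduction.
Together with Theorems~\ref{thm:main} and \ref{thm:ce} we obtain the following.

\begin{corollary}
\label{cor:dispersive}
An oracle $p$ that is not DNC is dispersive if and only if almost every $r$ computes a point that is weakly $1$--generic in $p$.
A c.e.\ set $A$ is dispersive if and only if almost every $r$ computes a point that is $1$--generic in $A$.
\end{corollary}

For DNC oracles the two properties come apart. Here we use a theorem of Bienvenu and Patey.

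\begin{fact}[\cite{BP17}]
\label{fact:BP}
The set of oracles that are DNC but compute no computably bounded DNC function is not negligible.
\end{fact}

\begin{corollary}
\label{cor:HJS}
There is a dispersive oracle $p$ such that the set of points that are weakly $1$--generic in $p$ is negligible.
\end{corollary}
\begin{proof}
The set of a.e.\ dominating oracles is negligible. Otherwise there would be a functional $\Phi$ and a set $S$ of positive measure such that
$\Phi^r$ witnesses a.e.\ domination for all $r\in S$. By Fubini's Theorem, for almost all $(r,r')\in S\times S$
the function $\Phi^r$ would dominate $\Phi^{r'}+1$ and $\Phi^{r'}$ would dominate $\Phi^r+1$, which is absurd.
Hence some $p$ as in Fact~\ref{fact:BP} is not a.e.\ dominating.
It computes no unpredictable sequence, so it is dispersive by Theorem~\ref{thm:attractive}.
Since it is DNC, the claim follows from Proposition~\ref{prop:negligible}.
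\end{proof}

\section{Conclusion}

Figure~\ref{fig:diagram} summarizes the properties of an oracle $p$ that we have compared. Arrows indicate implications.
The second arrow cannot be reversed by Theorem~\ref{thm:separation}, and the third one cannot be reversed by Corollary~\ref{cor:HJS}.
For c.e.\ oracles all five properties coincide.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[every node/.style={fill=black!15,align=center}]
\node (CE)   at (0,6)   {$p$ is c.e.\ and not a.e.\ dominating};
\node (GEN)  at (0,4.6) {almost every $r$ computes a point $1$--generic in $p$};
\node (WGEN) at (0,3)   {almost every $r$ computes a point weakly $1$--generic in $p$\\
                         $\iff$ $p$ is neither DNC nor a.e.\ dominating};
\node (DIS)  at (0,1.2) {$p$ is dispersive $\iff$ $p$ is not a.e.\ dominating\\
                         and computes no unpredictable sequence};
\node (AED)  at (0,-0.4){$p$ is not a.e.\ dominating};
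\foreach \from/\to in {CE/GEN,GEN/WGEN,WGEN/DIS,DIS/AED}
  \draw [->,thick] (\from) -- (\to);
\end{tikzpicture}
\end{center}
\caption{Oracles that can be replaced by random bits.}
\label{fig:diagram}
\end{figure}

\end{document}
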